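\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Attractor dimension for the Vlasov-Poisson system with source and sink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time dynamics of the Vlasov-Poisson system on a torus of side $L$ in dimension $d\le3$. The plasma is driven by a particle source and damped by a sink and a velocity diffusion, as in the Berk-Breizman model. For sources and initial data of any size, we prove that there is a global attractor of finite fractal dimension. This dimension is at most $CL$ if $d=1$, at most $CL^2\log(2+L)$ if $d=2$, and polynomial in $L$ and the inverse collision rates if $d=3$. For two-stream sources it is at least $cL^d$, so the first bound is sharp and the second is sharp up to the logarithm. The proof combines a hypoelliptic bootstrap for the electric field, polynomial barriers, and a volume contraction argument in a metric which moves with the solution.
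\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Vlasov-Poisson system with source and sink is
\begin{equation}\label{VP}
\partial_t f+v\cdot\nabla_xf+E\cdot\nabla_vf=\nu\Delta_vf+\lambda(S-f),\quad E=\nabla_x\Delta_x^{-1}\int_{\R^d}f\,dv,\quad f(0)=f_0 .
\end{equation}
The unknown $f(t,x,v)\ge0$ is the density of electrons with position $x\in\T^d:=(\R/L\Z)^d$ and velocity $v\in\R^d$. The operator $\Delta_x^{-1}$ discards the zero Fourier mode, which accounts for a neutralizing background. The model calls for a few comments.
\begin{enumerate}
\item Particles are injected with the velocity profile $S(v)$, removed at the rate $\lambda$, and scattered with the diffusivity $\nu$. If we set
\[
f_*:=\lambda(\lambda-\nu\Delta_v)^{-1}S,
\]
then the right hand side of \eqref{VP} equals $(\nu\Delta_v-\lambda)(f-f_*)$. This is the diffusion and Krook operator of the Berk-Breizman model \cite{BB,BBP,LBS}. That model is usually written in one dimension with a damped Amp\`ere law, while here the field is given by the Poisson equation.
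\item Time is measured in inverse plasma frequencies and length in Debye lengths. Thus $L^d$ is the number of Debye volumes in the box.
\item We work under the following {\bf assumptions}.
\begin{itemize}
\item[$\mathbf{(A1)}$] $d\in\{1,2,3\}$, $L\ge1$ and $0<\lambda,\nu\le1$.
\item[$\mathbf{(A2)}$] $S\ge0$, $\int S\,dv=1$, and $\vv^kS\in L^\infty$ for a fixed $k\ge9$.
\item[$\mathbf{(A3)}$] (Used only for the lower bound.) $S$ is even, and $D(0,\xi_0)<0$ for some $\xi_0\in\R^d\setminus\{0\}$, where
\[
D(z,\xi):=1+\int_0^\infty s\,e^{-(z+\lambda)s-\nu|\xi|^2s^3/3}\,\hat f_*(s\xi)\,ds,\qquad \hat f_*(\eta)=\int e^{-i\eta\cdot v}f_*\,dv=\frac{\hat S(\eta)}{1+\nu|\eta|^2/\lambda}.
\]
\end{itemize}
\end{enumerate}

\begin{rmk}
Assumption $\mathbf{(A3)}$ is a collisional form of the instability condition of Penrose \cite{P}. For example, let $S$ be the mean of two Gaussians of variance $\sigma^2$ centered at $\pm e_1$, and fix $\lambda\le1/4$. By dominated convergence,
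\[
D(0,e_1/2)\to1+\frac{\lambda^2-1/4}{(\lambda^2+1/4)^2}<0\quad\text{as }\sigma,\nu\to0 .
\]
So $\mathbf{(A3)}$ holds for two narrow beams and weak diffusion.
\end{rmk}

\subsection{Basic properties and the linearized equation}
For a function $g(x,v)$ we write $\rho[g]=\int g\,dv$, $j[g]=\int vg\,dv$ and $E[g]=\nabla_x\Delta_x^{-1}\rho[g]$. The argument is omitted when it is the solution $f$. For a field $E(t,x)$ we set
\[
\cL_E:=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v-\nu\Delta_v+\lambda ,
\]
so that \eqref{VP} becomes $\cL_{E[f]}f=\lambda S$.

\smallskip
\noindent$\bullet$ {\bf Balance laws.} Integration of \eqref{VP} in $v$ gives
\begin{equation}\label{ampere}
\partial_t\rho+\dv_xj=\lambda(1-\rho),\qquad \partial_tE=-\nabla_x\Delta_x^{-1}\dv_xj-\lambda E .
\end{equation}
With $M_m:=\iint|v|^mf\,dxdv$, it follows that $M_0'=\lambda(L^d-M_0)$ and
\begin{equation}\label{energy}
\frac d{dt}\big(M_2+\|E\|_{L^2}^2\big)+\lambda\big(M_2+2\|E\|_{L^2}^2\big)=2d\nu M_0+\lambda L^d\int|v|^2S\,dv .
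\end{equation}

\noindent$\bullet$ {\bf Linearized equation.} An infinitesimal perturbation $\delta$ of a solution $f$ satisfies
\begin{equation}\label{lin}
\cL_{E[f]}\,\delta=-\dv_v\big(fE[\delta]\big).
\end{equation}
The second identity in \eqref{ampere} also holds for $E[\delta]$ and $j[\delta]$.

\subsection{Review of earlier results}
For the Vlasov-Poisson-Fokker-Planck system without source, global smooth solutions were constructed by Degond \cite{De} for $d\le2$ and by Bouchut \cite{Bo1,Bo2} in $\R^3$. See Lions and Perthame \cite{LP} for the collisionless case. The large time behavior has mostly been studied when a Maxwellian equilibrium attracts the solution, see \cite{BD,HJ,HT,HR}. Stationary and time periodic solutions of the kinetic Fokker-Planck equation with a prescribed force and source were obtained recently in \cite{DLNZ}.

A source changes the picture, because it can keep the plasma unstable forever. Simulations of the Berk-Breizman model show steady, periodic and chaotic regimes \cite{V,Le}. Phenomenological theories of Vlasov-Poisson turbulence predict a cascade in position and velocity which ends at collisional scales \cite{AS,N}. This suggests that only finitely many degrees of freedom survive for large times, and one would like to know how their number depends on the size of the plasma and on the collision rates.

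For viscous fluids such questions are answered by the theory of attractors, see \cite{BV,T,Z}. The volume contraction method \cite{DO,CFT1} bounds the attractor dimension for the two dimensional Navier-Stokes equations \cite{CFT2}, and this bound is sharp up to a logarithm \cite{Liu}. Estimates proportional to the volume of the domain go back to Ruelle \cite{Ru} and Lieb \cite{Li2}. Matching upper and lower bounds are known for a few other models, see for example \cite{GH,IKZ}. These arguments use a dissipation which acts on all variables, or a nonlinearity which is itself regularizing. In \eqref{VP} there is no diffusion in $x$, and the nonlinearity loses a derivative in $v$. We are not aware of an earlier proof of finite dimensionality, or of an estimate of the attractor dimension, for a driven Vlasov-Poisson system.

\subsection{Notations}
\noindent$\bullet$ We set $\vv=(1+|v|^2)^{1/2}$ and define the spaces $X\subset H$ by the norms
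\[
\|g\|_X:=\|\vv^kg\|_{L^\infty_{x,v}},\qquad \|g\|_H^2:=\iint g^2\vv^k\,dxdv .
\]
The cone of nonnegative functions in $X$ is $X_+$. For a weight $w>0$ we write $\|g\|_w^2:=\iint g^2/w\,dxdv$.

\noindent$\bullet$ $\Pi_\kappa$ is the projection on the Fourier modes $\xi\in(2\pi/L)\Z^d$ with $0<|\xi|\le\kappa$.

\noindent$\bullet$ $\dim_F$ and $\dim_H$ are the fractal (upper box counting) dimension and the Hausdorff dimension for the norm of $H$. We always have $\dim_H\le\dim_F$.

\noindent$\bullet$ $s_1(G)\ge s_2(G)\ge\cdots$ are the singular values of a bounded operator $G$, defined by the min-max principle. The product $\omega_N(G):=s_1(G)\cdots s_N(G)$ is the largest factor by which $G$ expands $N$-dimensional volumes \cite[Chapter V]{T}.

\noindent$\bullet$ We put $\Theta:=\int|v|^2S\,dv+2d\nu/\lambda$. A solution is called complete if it is defined for all $t\in\R$.

\subsection{Main results}
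Solutions are locally bounded in time with values in $X$, and solve \eqref{VP} in the mild sense of Section \ref{s2}.

\begin{thm}\label{T1}
Assume $\mathbf{(A1)}$ and $\mathbf{(A2)}$. For every $f_0\in X_+$, the system \eqref{VP} has a unique global solution $f(t)=\Phi_tf_0\in X_+$. There is a set $\cA\subset X_+$, bounded in $X$ and compact in $H$, such that $\Phi_t\cA=\cA$ for all $t\ge0$ and
\[
\lim_{t\to\infty}\ \sup\big\{\operatorname{dist}_H(\Phi_tf_0,\cA):\ f_0\in X_+,\ \|f_0\|_X\le r\big\}=0\quad\text{for every }r>0 .
\]
Moreover, there is $\kappa<\infty$ such that any two nonnegative solutions with $\|\Pi_\kappa E[f-g](t)\|_{L^2}\to0$ as $t\to\infty$ satisfy $\|f(t)-g(t)\|_H\to0$.
\end{thm}

\begin{thm}\label{T2}
Assume $\mathbf{(A1)}$ and $\mathbf{(A2)}$. The attractor $\cA$ satisfies the following bounds, in which $C$ and $a$ are absolute constants.
\begin{enumerate}
\item If $d=1$, then $\dim_F\cA\le C_{S,\lambda,\nu}\,L$.
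\item If $d=2$, then
\[
\dim_F\cA\le C\,y\log(2+y),\qquad y:=\frac{\|S\|_{L^\infty}\Theta L^2}{\lambda\nu}.
\]
\item If $d=3$, then
\[
\dim_F\cA\le\frac{C\,\mathcal R}{(\lambda\nu)^{3/2}},\qquad \mathcal R:=\limsup_{t\to\infty}\sup_{f_0\in\cA}\frac1t\int_0^t\!\!\int_{\T^3}\rho^3\,dxds\le C_{k,S}\Big(\frac L{\lambda\nu}\Big)^a .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Assume $\mathbf{(A1)}$--$\mathbf{(A3)}$. There are $c,L_0>0$, depending only on $d,S,\lambda,\nu$, such that $\dim_H\cA\ge cL^d$ for all $L\ge L_0$.
\end{thm}

\noindent$\bullet$ \underline{\it Comments on the results.} For a two-stream source and a large box, Theorems \ref{T2} and \ref{T3} give
\[
cL\le\dim_F\cA\le CL\quad(d=1),\qquad cL^2\le\dim_F\cA\le CL^2\log L\quad(d=2).
\]
For $d=3$ the upper bound is proportional to the volume as long as the average of $\rho^3$ stays bounded. We do not prove that this average is bounded uniformly in $L$, so our unconditional bound in three dimensions is only polynomial. We also do not claim that the powers of $\lambda$ and $\nu$ are optimal.

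\subsection{Ideas of the proof}
The first step is a bound for $\|E\|_{L^\infty}$ which forgets the initial data. For $d=3$, the energy and the maximum principle only give $E\in L^{15/4}$. We use the representation of the field from \cite{LP,Bo1} on time windows of length at most one, with a weight which handles the particles that wind around the torus. Three applications give
\[
E\in L^{15/4}\ \Longrightarrow\ E\in L^{11/2}\ \Longrightarrow\ E\in L^8\ \Longrightarrow\ E\in L^\infty .
\]
A polynomial barrier $b(v)$ then bounds $f$ in $X$.

If volumes are measured in a fixed norm, the trace of \eqref{lin} involves $\|E\|_{L^\infty}$ or derivatives of $f$, and we have no control of these which is uniform in $L$. We use instead the norm $\|\cdot\|_w$ with $w=f+\epsilon b$, which is a regularization of the Fisher-Rao metric at the point $f$. The weight is carried by the same field as $\delta$, so this field drops out and
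\[
\frac d{dt}\|\delta\|_w^2\le-\lambda\|\delta\|_w^2+\frac1{2\nu}\int_{\T^d}\rho\,|E[\delta]|^2\,dx .
\]
This computation is a case of the general relative entropy principle \cite{MMP}. Metrics depending on the base point have been used in other dimension estimates, see \cite{LB,Z}.

The last term is governed by the operator $\sqrt\rho\,\nabla\Delta^{-1}\sqrt\rho$. Its singular values are bounded in terms of $\|\rho\|_{L^d}$ by an inequality of Cwikel and Lieb. For $d=2$ this norm is controlled by the energy, which is proportional to the volume. For $d=1$ we add the low modes of the field energy to the metric. The lower bound follows the method of \cite{BV}: the attractor contains the unstable manifold of $f_*$.

\subsection{Organization of the paper}
Section \ref{s2} collects linear estimates and abstract tools. The uniform bounds are proved in Section \ref{s3}. Section \ref{s4} contains the weighted estimate and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s5} and \ref{s6}.

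\section{Preliminaries}\label{s2}

Let $W_t$ be a Brownian motion in $\R^d$ with covariance $2\nu tI$. The semigroup which solves $\cL_0\,g=0$ is
\[
P_tg(x,v)=e^{-\lambda t}\,\mathbb E\,g\Big(x-tv+\int_0^tW_s\,ds,\ v-W_t\Big).
\]
Let $K_t$ be the periodic Gaussian kernel with Fourier multiplier $e^{-\nu t^3|\xi|^2/3}$.

\begin{lem}\label{L21}
For a scalar function $g\in X$, a vector function $h\in X$ and $t>0$, we have
\begin{equation}\label{PX}
\|P_tg\|_X+t^{1/2}\|P_t\dv_vh\|_X\le C_{k,\nu}\,e^{-\lambda t}(1+t)^{k/2}\big(\|g\|_X+\|h\|_X\big),
\end{equation}
and
\begin{equation}\label{Prho}
\rho[P_tg]=e^{-\lambda t}K_t*\int g(x-tv,v)\,dv,\qquad \rho[P_t\dv_vh]=te^{-\lambda t}\dv_xK_t*\int h(x-tv,v)\,dv .
\end{equation}
\end{lem}
\begin{proof}
For \eqref{PX} we use $\vv\le\sqrt2\langle v-W_t\rangle\langle W_t\rangle$. Moving $\dv_v$ onto the Gaussian density of $(\int_0^tW_s\,ds,W_t)$ produces a Gaussian factor of size $(\nu t)^{-1/2}$. For \eqref{Prho} we change $v$ into $v+W_t$ and note that $\int_0^tW_s\,ds-tW_t$ has covariance $\frac23\nu t^3I$. The second formula follows from the first by integrating by parts in $v$.
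\end{proof}

A mild solution of $\cL_E\eta=g-\dv_vh$ is a function, locally bounded in time with values in $X$, such that
\[
\eta(t)=P_t\eta(0)+\int_0^tP_{t-s}\big(g-\dv_v(h+E\eta)\big)(s)\,ds .
\]
Since $\|E[g]\|_{L^\infty}\le C_L\|g\|_X$, the estimate \eqref{PX} and the contraction principle give a unique mild solution of \eqref{VP} for every $f_0\in X$, of any sign. It exists and stays bounded on a time interval which depends only on a bound for $\|f_0\|_X$. The same argument solves \eqref{lin} in $X$.

\begin{lem}\label{L22}
Let $E$ be bounded, let $\eta(0)\in X$, and let $g,h$ be bounded in $X$ on a finite time interval. Then $\cL_E\eta=g-\dv_vh$ has a unique mild solution, and $\eta\in C_tH$, $\nabla_v\eta\in L^2_tH$. If $h=0$, then $\eta\ge0$ whenever $\eta(0)\ge0$ and $g\ge0$, and
\[
\|\eta(t)\|_{L^\infty}\le e^{-\lambda t}\|\eta(0)\|_{L^\infty}+\int_0^te^{-\lambda(t-s)}\|g(s)\|_{L^\infty}\,ds .
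\]
\end{lem}
\begin{proof}
Existence and uniqueness follow from \eqref{PX}. If $E$ and the data are smooth and the data decay rapidly, the solution is classical. The other claims then follow from the maximum principle and from multiplying the equation by $\vv^k\eta$. In general we approximate $E$ and the data boundedly and almost everywhere. The approximate solutions are bounded in $X$. The energy estimate for their differences shows that they converge in $C_tH$ and that their $v$-gradients converge in $L^2_tH$.
\end{proof}

In particular, solutions of \eqref{VP} with $f_0\ge0$ are nonnegative.

\begin{lem}\label{L23}
Let $b(v)=(R^2+|v|^2)^{-k/2}$ with $R\ge C_k(1+\|E\|_{L^\infty_{t,x}})/\lambda$, where $C_k$ is large. Then $\frac\lambda2b\le\cL_Eb\le\frac{3\lambda}2b$. If $\cL_Ef=\lambda S$ and $|f(0)|\le\alpha b$, then
\begin{equation}\label{barrier}
-\alpha e^{-\lambda t/2}\,b\le f(t)\le\big(\alpha e^{-\lambda t/2}+2R^k\|S\|_X\big)\,b .
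\end{equation}
\end{lem}
\begin{proof}
We have $|\nabla b|\le kb/R$ and $|\Delta b|\le k(k+5)b/R^2$, which gives the first claim. Since $0\le S\le R^k\|S\|_Xb$, the two sides of \eqref{barrier} are a subsolution and a supersolution. Lemma \ref{L22} concludes the proof.
\end{proof}

The next inequality is classical, see \cite{LP}. It follows by splitting the $v$-integral at a radius and optimizing that radius.

\begin{lem}\label{L24}
For $g\ge0$ and $0\le\ell\le m$,
\[
\Big\|\int|v|^\ell g\,dv\Big\|_{L^{\frac{m+d}{\ell+d}}_x}\le C\|g\|_{L^\infty}^{\frac{m-\ell}{m+d}}\Big(\iint|v|^mg\,dxdv\Big)^{\frac{\ell+d}{m+d}}.
\]
\end{lem}

On $\R^d$ the following bound is contained in the work of Cwikel \cite{Cw} and Lieb \cite{Li1}. We need it on the torus with a constant independent of $L$, and we prove it by the method of Rumin \cite{Rum}.

\begin{lem}\label{L25}
Let $d\in\{2,3\}$ and $0\le U\in L^\infty(\T^d)$. The operator $G_U=\sqrt U\,\nabla\Delta^{-1}\sqrt U$ on $L^2(\T^d)$ satisfies
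\[
s_n(G_U)\le C\|U\|_{L^d}\,n^{-1/d},\qquad n\ge1,
\]
with an absolute constant $C$.
\end{lem}
\begin{proof}
Let $a_1,\dots,a_n$ be orthonormal in $L^2$. Set $\psi_i=|\nabla|^{-1/2}a_i$, with the zero mode discarded, and $u=\sum_i|\psi_i|^2$. By Bessel's inequality,
\[
\sum_i|\Pi_\tau\psi_i(x)|^2\le L^{-d}\sum_{0<|\xi|\le\tau}|\xi|^{-1}\le C\tau^{d-1}.
\]
The triangle inequality in $\ell^2$ then gives
\[
n\ge\sum_i\big\||\nabla|^{1/2}\psi_i\big\|_{L^2}^2=\int_0^\infty\sum_i\|(1-\Pi_\tau)\psi_i\|_{L^2}^2\,d\tau\ge\int_{\T^d}\int_0^\infty\big(\sqrt u-C\tau^{\frac{d-1}2}\big)_+^2\,d\tau dx=c\int_{\T^d}u^{\frac d{d-1}}dx .
\]
Now let the $a_i$ be the first singular vectors of the compact operator $B=\sqrt U|\nabla|^{-1/2}$. We get
\[
n\,s_n(B)^2\le\int Uu\,dx\le C\|U\|_{L^d}\,n^{1-1/d}.
\]
Each component of $G_U$ has the form $BR_iB^*$, where $R_i$ is a Riesz transform. The claim follows from $s_{2n-1}(BR_iB^*)\le s_n(B)^2$.
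\end{proof}

The next lemma is a form of the volume contraction theorem of \cite{CFT1}, see also \cite[Chapter V]{T}.

\begin{lem}\label{L26}
Let $\cA\subset H$ be compact and $\Phi_t\cA=\cA$. Suppose that there are bounded operators $A_t(f)$ such that, for each $t$,
\[
\|\Phi_tg-\Phi_tf-A_t(f)(g-f)\|_H=o(\|g-f\|_H)\quad\text{uniformly for }f,g\in\cA .
\]
Suppose that $\gamma>0$, $Q\ge0$, and that for each $N$ we have $\sup_{f\in\cA}\omega_N(A_t(f))\le C_Ne^{(Q-\gamma N)t}$ for all large $t$. Then $\dim_F\cA\le Q/\gamma$.
\end{lem}
\begin{proof}
Fix $0<\gamma'<\gamma$ and $N>Q/(\gamma-\gamma')$, and put $r=e^{-\gamma't}$. For large $t$ we have $s_N(A_t(f))\le\omega_N^{1/N}\le r$. So the image of the unit ball lies within distance $r$ of an ellipsoid with semi-axes at most $s_1,\dots,s_{N-1}$. It can therefore be covered by
\[
C\max_{0\le n<N}\omega_n\,r^{-n}\le Ce^{Qt}
\]
balls of radius $Cr$, where $\omega_0=1$ and $C$ does not depend on $t$.

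Let $\mathcal N(\epsilon)$ be the least number of balls of radius $\epsilon$, centered on $\cA$, which cover $\cA$. Invariance and differentiability give $\mathcal N(Cr\epsilon)\le Ce^{Qt}\mathcal N(\epsilon)$ for all small $\epsilon$, after enlarging $C$. Hence
\[
\dim_F\cA\le\frac{Qt+\log C}{\gamma't-\log C}.
\]
We let $t\to\infty$ and then $\gamma'\to\gamma$.
\end{proof}

Finally we quote the strong unstable manifold theorem.

\begin{lem}[\cite{HPS,CHT}]\label{L27}
Let $\Psi$ be a $C^1$ map near a fixed point $y_*$ in a Banach space. Suppose that the spectrum of $D\Psi(y_*)$ avoids a circle $|z|=r>1$, and that the spectral subspace for $|z|>r$ has finite dimension $N$. Then there is an embedded $C^1$ manifold of dimension $N$ through $y_*$ such that each of its points $y_0$ has a backward orbit $y_n\to y_*$, with $\Psi(y_{n+1})=y_n$.
\end{lem}

\section{Uniform bounds for the electric field}\label{s3}

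In this section $f$ is a nonnegative solution on its maximal interval of existence. We call a quantity $q(t)$ \emph{dissipative} if there is a constant $C_*$ with the following property. For every $r$ there are $C_r$ and $t_r$ such that, if $\|f_0\|_X\le r$, then $q\le C_r$ on the whole interval and $q\le C_*$ on its part $t\ge t_r$.

Each constant $C_*$ below is obtained from the previous ones and from $L,\lambda^{-1},\nu^{-1}$ by sums, products and fixed powers. Up to and including the bound for $\|E\|_{L^\infty}$, these constants are therefore at most $C_{k,S}(L/\lambda\nu)^a$ with an absolute exponent $a$. Since $k>d+5$, the moment identities of order $m\le5$ are justified by a cutoff in $v$.

\begin{lem}\label{L31}
The quantities $\|f\|_{L^\infty}$, $M_0$ and $M_2$ are dissipative. A complete nonnegative solution which is bounded in $X$ satisfies
\begin{equation}\label{onA}
\|f(t)\|_{L^\infty}\le\|S\|_{L^\infty},\qquad M_0=L^d,\qquad M_2\le\Theta L^d .
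\end{equation}
\end{lem}
\begin{proof}
We use Lemma \ref{L22}, the equation for $M_0$, and \eqref{energy}. For \eqref{onA} we send the initial time to $-\infty$.
\end{proof}

\begin{lem}\label{L32}
Let $2\le m\le5$. If $\|E\|_{L^{m+d}}$ is dissipative, then so is $M_m$.
\end{lem}
\begin{proof}
We test \eqref{VP} with $|v|^m$. By H\"older's inequality and Lemma \ref{L24} with $\ell=m-1$,
\[
M_m'+\lambda M_m\le C\|E\|_{L^{m+d}}\|f\|_{L^\infty}^{\frac1{m+d}}M_m^{1-\frac1{m+d}}+C\nu M_0^{\frac2m}M_m^{1-\frac2m}+\lambda L^d\int|v|^mS\,dv .
\]
Both powers of $M_m$ are less than one. By Young's inequality, $M_m'+\frac\lambda2M_m$ is bounded by a dissipative quantity.
\end{proof}

The gain of integrability in three dimensions is as follows.

\begin{lem}\label{L33}
Let $d=3$, $1<p<\tilde p\le\infty$ and $\ell:=4/(p-1)\le m\le5$. Define
\[
q_1=\frac{p(m+3)}{3(p-1)},\quad q_2=\frac{p(m+3)}{3p+1},\quad \beta_1=\frac3p+\frac92\Big(\frac1{q_1}-\frac1{\tilde p}\Big),\quad \beta_2=-\frac1p+\frac92\Big(\frac1{q_2}-\frac1{\tilde p}\Big).
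\]
Suppose that $1<q_i\le\tilde p$ and $\beta_i<2$ for $i=1,2$. If $\|E\|_{L^p}$ and $M_m$ are dissipative, then so is $\|E\|_{L^{\tilde p}}$.
\end{lem}
\begin{proof}
Let $0<\tau\le\min(t,1)$. We apply \eqref{Prho} to the Duhamel formula on $[t-\tau,t]$. The source does not depend on $x$ and creates no field, so
\begin{equation}\label{rep}
E(t)=E[P_\tau f(t-\tau)]-\int_0^\tau se^{-\lambda s}K_s*\nabla\Delta^{-1}\dv J_s\,ds,\qquad J_s(x):=\int(Ef)(t-s,x-sv,v)\,dv .
\end{equation}
The first term is bounded in $L^\infty$ by $CL\|K_\tau\|_{L^\infty}M_0\le CL(\nu\tau^3)^{-3/2}M_0$.

To estimate $J_s$, put $g(x,v)=f(t-s,x-sv,v)$. This function has the same supremum and the same moments as $f(t-s)$. Summing over the periods and using $L\ge1$, we find
\[
\int|E(t-s,x-sv)|^p\langle sv\rangle^{-4}\,dv\le Cs^{-3}\|E(t-s)\|_{L^p}^p .
\]
Let $p'=p/(p-1)$. We use H\"older's inequality, the bound $\langle sv\rangle^\ell\le C(1+s^\ell|v|^\ell)$, and $\ell/p'=4/p$. This gives
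\[
|J_s|\le C\|E\|_{L^p}\|f\|_{L^\infty}^{1/p}\Big[s^{-3/p}\Big(\int g\,dv\Big)^{1/p'}+s^{1/p}\Big(\int|v|^\ell g\,dv\Big)^{1/p'}\Big].
\]
By Lemma \ref{L24} we can therefore write $J_s=J_s^1+J_s^2$ with
\[
\|J_s^1\|_{L^{q_1}}\le s^{-3/p}Z(t-s),\qquad \|J_s^2\|_{L^{q_2}}\le s^{1/p}Z(t-s),
\]
where $Z$ is a dissipative quantity.

The operator $\nabla\Delta^{-1}\dv$ is bounded on $L^{q_i}$. Convolution with $K_s$ maps $L^{q_i}$ to $L^{\tilde p}$ with norm at most $C(\nu s^3)^{-\frac32(1/q_i-1/\tilde p)}$. Hence the integral in \eqref{rep} is bounded in $L^{\tilde p}$ by
\[
C\nu^{-3/2}\sup_{[t-\tau,t]}Z\,\int_0^1\big(s^{1-\beta_1}+s^{1-\beta_2}\big)\,ds,
\]
and the last integral is finite.

On an initial interval $[0,t_0]$ with $t_0=t_0(r)\le1$, the local theory bounds $\|E\|_{L^\infty}$. For $t\ge t_0$ we take $\tau=t_0$, which gives the constant $C_r$. For large $t$ we take $\tau=1$, which gives a constant $C_*$ independent of $r$.
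\end{proof}

\begin{thm}\label{T34}
The quantities $\|E\|_{L^\infty}$ and $\|f\|_X$ are dissipative, and every nonnegative solution is global. A complete nonnegative solution which is bounded in $X$ satisfies $\rho\le C_{k,S}(L/\lambda\nu)^a$.
\end{thm}
\begin{proof}
If $d=1$, then $\|E\|_{L^\infty}\le2M_0$.

If $d=2$, Lemmas \ref{L31} and \ref{L24} control $\|\rho\|_{L^2}$, and hence $\|E\|_{L^5}$. Lemma \ref{L32} then controls $M_3$. This bounds $\|\rho\|_{L^{5/2}}$, and hence $\|E\|_{L^\infty}$.

If $d=3$, Lemmas \ref{L31} and \ref{L24} control $\|\rho\|_{L^{5/3}}$, and the Sobolev inequality controls $\|E\|_{L^{15/4}}$. We apply Lemma \ref{L33} three times, with the following parameters:
\[
\begin{array}{c|c|c|c|c|c|c}
p&m&\tilde p&q_1&q_2&\beta_1&\beta_2\\\hline
15/4&2&11/2&25/11&75/49&<1.962&<1.856\\
11/2&5/2&8&121/54&121/70&<1.992&<1.860\\
8&5&\infty&64/21&64/25&<1.852&<1.633
\end{array}
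\]
The moment in the first row is given by Lemma \ref{L31}. In the other rows $p=m+3$, so it is given by Lemma \ref{L32}. Thus $\|E\|_{L^\infty}$ is dissipative in all cases.

Now \eqref{barrier} bounds $\|f\|_X$ on the interval of existence, so the solution is global. We apply \eqref{barrier} again from the time $t_r$, with $R$ determined by the constant $C_*$ of $\|E\|_{L^\infty}$. This shows that $\|f\|_X$ is dissipative. For a bounded complete solution it gives $f\le2R^k\|S\|_Xb$, and therefore $\rho\le C_kR^d\|S\|_X$.
\end{proof}

\section{Existence of the attractor}\label{s4}

All our stability estimates come from the following lemma. Its constants do not involve the field.

\begin{lem}\label{L41}
Let $E$ be bounded, and let $g\ge0$ and $h$ be bounded in $X$. Let $w$ and $\eta$ be mild solutions of
\[
\cL_Ew=g,\qquad \cL_E\eta=-\dv_vh,
\]
and suppose that $w\ge c\vv^{-k}$ for some $c>0$. Then $\|\eta\|_w^2$ is absolutely continuous in time, and
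\[
\frac d{dt}\|\eta\|_w^2\le-\lambda\|\eta\|_w^2+\frac1{2\nu}\iint\frac{|h|^2}w\,dxdv .
\]
\end{lem}
\begin{proof}
Put $q=\eta/w$. This function is bounded, and $\sqrt w\,\nabla_vq\in L^2_{t,x,v}$ by Lemma \ref{L22}. We have $\partial_t(\eta^2/w)=2q\,\partial_t\eta-q^2\partial_tw$. The two transport terms act on $\eta^2/w$ as derivatives and integrate to zero. Using $\nabla_v\eta=q\nabla_vw+w\nabla_vq$, we obtain
\[
\frac d{dt}\|\eta\|_w^2=-2\nu\iint w|\nabla_vq|^2-\lambda\|\eta\|_w^2-\iint gq^2+2\iint h\cdot\nabla_vq .
\]
To justify the chain rule, we first mollify both equations in $x$. This commutes with $v\cdot\nabla_x$ and preserves the pointwise bounds on $\eta$ and $w$. The mollified functions have time derivatives in $L^2_{t,x}H^{-1}_{v,\mathrm{loc}}$, so the computation is valid with a cutoff in $v$. We remove the cutoff and the mollification by means of Lemma \ref{L22}.

The claim now follows from $g\ge0$ and $2h\cdot\nabla_vq\le2\nu w|\nabla_vq|^2+|h|^2/(2\nu w)$.
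\end{proof}

By Lemma \ref{L23}, the barrier $b$ is an admissible weight, and $\|\cdot\|_b$ is equivalent to $\|\cdot\|_H$. From now on $R$ is chosen large enough for all the fields under consideration.

\begin{proof}[Proof of Theorem \ref{T1}]
Global existence is contained in Theorem \ref{T34}. Let $f$ and $g$ start from a bounded subset of $X_+$. They remain bounded in $X$ for all time, and $\zeta=g-f$ solves $\cL_{E[g]}\zeta=-\dv_v(fE[\zeta])$. Since $f\le Cb$, Lemma \ref{L41} gives
\begin{equation}\label{diff}
\frac d{dt}\|\zeta\|_b^2\le-\lambda\|\zeta\|_b^2+C\|E[\zeta]\|_{L^2}^2 .
\end{equation}
We also have $\|E[\zeta]\|_{H^1}\le C\|\zeta\|_b$. So $\Phi_t$ is Lipschitz for the norm of $H$ on bounded subsets of $X_+$.

Let $B_0$ be the absorbing ball in $X_+$ given by Theorem \ref{T34}, and let $B$ be the closure in $H$ of $\bigcup_{t\ge0}\Phi_tB_0$. Then $B$ is a bounded subset of $X_+$ and $\Phi_tB\subset B$. By \eqref{ampere}, the fields of the solutions starting in $B$ are bounded in $L^\infty_tH^1_x\cap W^{1,\infty}_tL^2_x$. For each $t$ they therefore form a precompact subset of $C([0,t];L^2)$. Integrating \eqref{diff}, we see that $\Phi_tB$ is covered by finitely many sets of diameter at most $Ce^{-\lambda t/2}$, with $C$ independent of $t$.

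Thus the closures $\overline{\Phi_tB}$ in $H$ are nested, and their Kuratowski measure of noncompactness tends to zero. It follows that
\[
\cA:=\bigcap_{t\ge0}\overline{\Phi_tB}
\]
is nonempty, compact, and attracts $B$. It is invariant because $\Phi_t$ is continuous on $B$. It attracts every bounded subset of $X_+$ because $B$ is absorbing.

Finally, any two nonnegative solutions enter $B$. From that time on, \eqref{diff} holds with a constant independent of the solutions, and
\[
\|E[\zeta]\|_{L^2}^2\le\|\Pi_\kappa E[\zeta]\|_{L^2}^2+C\kappa^{-2}\|\zeta\|_b^2 .
\]
For large $\kappa$ the last term is absorbed by $-\lambda\|\zeta\|_b^2$. Gr\"onwall's lemma gives the last claim.
\end{proof}

\begin{rmk}\label{R42}
By invariance and attraction, $\cA$ is exactly the set of values of the complete nonnegative solutions which are bounded in $X$. In particular \eqref{onA} holds on $\cA$.
\end{rmk}

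\section{Upper bound for the dimension}\label{s5}

For $f_0\in\cA$, let $A_t(f_0)$ be the solution operator of \eqref{lin} along $f=\Phi_tf_0$. By Lemma \ref{L41} with $w=b$, it extends from $X$ to a bounded operator on $H$.

\begin{lem}\label{L51}
For $f_0,g_0\in\cA$ we have
\[
\|\Phi_tg_0-\Phi_tf_0-A_t(f_0)(g_0-f_0)\|_H\le C_t\|g_0-f_0\|_H^{3/2}.
\]
\end{lem}
\begin{proof}
Let $\zeta=\Phi_tg_0-\Phi_tf_0$ and $\eta=\zeta-A_t(f_0)\zeta(0)$. Then
\[
\cL_{E[f]}\eta=-\dv_v\big(fE[\eta]+\zeta E[\zeta]\big),\qquad \eta(0)=0 .
\]
Since $d<4$ and $\zeta$ is bounded in $X$,
\[
\|E[\zeta]\|_{L^\infty}\le C\|\rho[\zeta]\|_{L^4}\le C\|\rho[\zeta]\|_{L^2}^{1/2}\le C\|\zeta\|_H^{1/2}.
\]
Lemma \ref{L41} gives $\frac d{dt}\|\eta\|_b^2\le C\|\eta\|_b^2+C\|\zeta\|_H^3$. We conclude by Gr\"onwall's lemma and the Lipschitz bound for $\Phi_t$.
\end{proof}

\begin{lem}\label{L52}
Suppose that along each solution in $\cA$ we are given Hilbert norms $\|\cdot\|_t$, equivalent to $\|\cdot\|_H$ uniformly in $t$ and in the solution, and nonnegative quadratic forms $\mathfrak q_t$. Let $\gamma>0$, and assume the following.
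\begin{enumerate}
\item For every solution $\delta$ of \eqref{lin} with data in $X$, the function $\|\delta\|_t^2$ is absolutely continuous and $\frac d{dt}\|\delta\|_t^2\le-\gamma\|\delta\|_t^2+\mathfrak q_t(\delta)$.
\item For every $N$ and every family $\varphi_1,\dots,\varphi_N$ which is orthonormal for $\|\cdot\|_t$, we have $\sum_i\mathfrak q_t(\varphi_i)\le\gamma N/2+Q(t)$, where $Q(t)\ge0$.
\end{enumerate}
Then
\[
\dim_F\cA\le\frac2\gamma\,\limsup_{t\to\infty}\sup_{f_0\in\cA}\frac1t\int_0^tQ(s)\,ds .
\]
\end{lem}
\begin{proof}
Let $\delta_1,\dots,\delta_N$ solve \eqref{lin} with data in $X$, and let $\Gamma(t)$ be their Gram matrix for $\|\cdot\|_t$. It is absolutely continuous by polarization. We apply (1) to all rational linear combinations of the $\delta_i$. For almost every $t$, this bounds the quadratic form $\Gamma'(t)$. As long as $\det\Gamma>0$, we get
\[
\frac d{dt}\log\det\Gamma=\operatorname{tr}(\Gamma^{-1}\Gamma')\le-\gamma N+\sum_i\mathfrak q_t(\varphi_i)\le-\frac{\gamma N}2+Q(t),
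\]
where $(\varphi_i)$ is an orthonormal basis of the span of the $\delta_i(t)$. If the determinant vanishes at some time, it vanishes afterwards by uniqueness.

The volume spanned by the $\delta_i$ is $\sqrt{\det\Gamma}$. Passing to the norm of $H$ changes it by a factor bounded in terms of $N$, uniformly in time. Since $X$ is dense in $H$,
\[
\omega_N(A_t(f_0))\le C_N\exp\Big(\frac12\int_0^tQ\,ds-\frac{\gamma Nt}4\Big).
\]
The claim follows from Lemmas \ref{L26} and \ref{L51}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $f$ be a solution in $\cA$, fix $\epsilon>0$, and set
\[
w=f+\epsilon b,\qquad U=\rho[w]=\rho+\epsilon\int b\,dv .
\]
We have $\epsilon b\le w\le Cb$ and $\cL_{E[f]}w=\lambda S+\epsilon\cL_{E[f]}b\ge0$. Since $f\le w$, Lemma \ref{L41} applied to \eqref{lin} gives
\begin{equation}\label{key}
\frac d{dt}\|\delta\|_w^2\le-\lambda\|\delta\|_w^2+\frac1{2\nu}\int_{\T^d}U\,|E[\delta]|^2\,dx .
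\end{equation}
The equivalence constants between $\|\cdot\|_w$ and $\|\cdot\|_H$ depend on $\epsilon$ and $R$, but they do not appear in the conclusion of Lemma \ref{L52}. By the Cauchy-Schwarz inequality, the map $\mathcal J\varphi:=U^{-1/2}\rho[\varphi]$ satisfies $\|\mathcal J\varphi\|_{L^2}\le\|\varphi\|_w$.

\smallskip
\noindent{\it The cases $d=2,3$.} We take $\|\cdot\|_t=\|\cdot\|_{w(t)}$ and $\gamma=\lambda$. The last term of \eqref{key} is $\mathfrak q_t(\delta)=\frac1{2\nu}\|G_U\mathcal J\delta\|_{L^2}^2$. For an orthonormal family, the min-max principle and Lemma \ref{L25} give
\begin{equation}\label{trace}
\sum_{i=1}^N\mathfrak q_t(\varphi_i)\le\frac1{2\nu}\sum_{n=1}^Ns_n(G_U)^2\le\frac C\nu\|U\|_{L^d}^2\sum_{n=1}^Nn^{-2/d}.
\end{equation}
If $d=3$, the right hand side is at most
\[
\frac C\nu\|U\|_{L^3}^2N^{1/3}\le\frac{\lambda N}2+\frac C{\lambda^{1/2}\nu^{3/2}}\|U\|_{L^3}^3 .
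\]
We apply Lemma \ref{L52} and let $\epsilon\to0$. This gives $\dim_F\cA\le C(\lambda\nu)^{-3/2}\mathcal R$. The bound for $\mathcal R$ follows from Theorem \ref{T34}.

If $d=2$, Lemma \ref{L24} and \eqref{onA} give $\|U\|_{L^2}^2\le C\|S\|_{L^\infty}\Theta L^2$ for small $\epsilon$. So the right hand side of \eqref{trace} is at most $\lambda y'(1+\log N)$ with $y'=Cy$. Since
\[
\log N\le\log(2+2y')+\frac N{2+2y'},
\]
it is at most $\lambda N/2+C\lambda y\log(2+y)$. Lemma \ref{L52} gives the claim.

\smallskip
\noindent{\it The case $d=1$.} Write $\Pi=\Pi_1$ and $e=\int v^2w\,dv$, and take
\[
\|\delta\|_t^2=\|\delta\|_w^2+\|\Pi E[\delta]\|_{L^2}^2 .
\]
We have $\partial_t\Pi E[\delta]=-\Pi j[\delta]-\lambda\Pi E[\delta]$ and $|j[\delta]|^2\le e\int\delta^2/w\,dv$. Hence
\[
\frac d{dt}\|\Pi E[\delta]\|_{L^2}^2\le-2\lambda\|\Pi E[\delta]\|_{L^2}^2+\frac\lambda2\|\delta\|_w^2+\frac2\lambda\int e\,|\Pi E[\delta]|^2\,dx .
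\]
Adding \eqref{key}, we obtain condition (1) of Lemma \ref{L52} with $\gamma=\lambda/2$ and
\[
\mathfrak q_t(\delta)=\int\Big(\frac U\nu+\frac{2e}\lambda\Big)|\Pi E[\delta]|^2\,dx+\frac1\nu\int U\,|(1-\Pi)E[\delta]|^2\,dx .
\]
Let $(\varphi_i)$ be orthonormal for $\|\cdot\|_t$. The range of $\Pi$ has dimension at most $L/\pi$, so Bessel's inequality gives $\sum_i|\Pi E[\varphi_i](x)|^2\le1/\pi$ for every $x$.

The operator $(1-\Pi)\partial_x\Delta^{-1}$ is the convolution with a kernel $\mathcal K$ satisfying
\[
\|\mathcal K\|_{L^2}^2=L^{-1}\sum_{|\xi|>1}|\xi|^{-2}\le C .
\]
The sum over $i$ of the second integral in $\mathfrak q_t$ is thus bounded by a squared Hilbert-Schmidt norm, namely by
\[
\iint U(x)\,|\mathcal K(x-x')|^2\,U(x')\,dxdx'\le C\|U\|_{L^2}^2 .
\]
By Lemma \ref{L24} and \eqref{onA}, the integrals of $\rho$, $\rho^3$ and $\int v^2f\,dv$ are at most $C_{S,\lambda,\nu}L$. Since $\rho^2\le\rho+\rho^3$, we conclude that $\sum_i\mathfrak q_t(\varphi_i)\le C_{S,\lambda,\nu}L$ for small $\epsilon$. Lemma \ref{L52} ends the proof.
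\end{proof}

\section{Lower bound for the dimension}\label{s6}

The function $f_*=\lambda\int_0^\infty P_sS\,ds$ belongs to $X_+$ and is a stationary solution with zero field. The mild formulation of \eqref{VP} is a quadratic equation in the space of bounded $X$-valued functions on $[0,t]$. By \eqref{PX}, its linearization is an invertible Volterra operator. The implicit function theorem shows that, for each $t$, the map $\Phi_t$ is defined and $C^1$ on a neighborhood of $f_*$ in $X$, with no sign condition. Its derivative $A_t=D\Phi_t(f_*)$ is given by
\begin{equation}\label{At}
A_t\delta_0=\delta(t)=P_t\delta_0-\int_0^tP_{t-s}\dv_v\big(f_*E[\delta(s)]\big)\,ds .
\end{equation}

\begin{lem}\label{L61}
For $t$ large enough, the spectrum of $A_t$ on $X$ outside the disk $|z|\le1/2$ consists of isolated eigenvalues of finite multiplicity.
\end{lem}
\begin{proof}
For $\delta_0$ in the unit ball of $X$, the field $E[\delta]$ is bounded in $L^\infty(0,t;W^{1,4})$. By \eqref{ampere} it is also bounded in $W^{1,\infty}(0,t;L^4)$. As $d<4$, these fields form a precompact subset of $C([0,t]\times\T^d)$. By \eqref{PX}, the integral in \eqref{At} is then a compact operator on $X$, while $\|P_t\|_{X\to X}\le1/2$ for large $t$.
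\end{proof}

\begin{lem}\label{L62}
Assume $\mathbf{(A3)}$. For $L\ge L_0$ and $t>0$, the operator $A_t$ has at least $cL^d$ linearly independent eigenfunctions in $X$ with eigenvalues larger than $1$.
\end{lem}
\begin{proof}
Since $S$ is even, $D(z,\xi)$ is real for $z\ge0$ and even in $\xi$. It is continuous and tends to $1$ as $z\to\infty$. The set $\Omega=\{\xi\ne0:\ D(0,\xi)<0\}$ is open, nonempty and independent of $L$. For $L\ge L_0$ it therefore contains at least $cL^d$ points of $(2\pi/L)\Z^d$. For each such point $\xi$ there is $z>0$ with $D(z,\xi)=0$. Define
\[
E_\xi=\nabla\Delta^{-1}e^{i\xi\cdot x},\qquad g_\xi=-\int_0^\infty e^{-zs}P_s\dv_v(f_*E_\xi)\,ds .
\]
The integral is finite in $X$ by \eqref{PX}. By \eqref{Prho} and $\dv E_\xi=e^{i\xi\cdot x}$,
\[
\rho[g_\xi]=\big(1-D(z,\xi)\big)e^{i\xi\cdot x}=e^{i\xi\cdot x},
\]
so $E[g_\xi]=E_\xi$. Splitting the integral which defines $g_\xi$ at $s=t$, we see that $\delta(t)=e^{zt}g_\xi$ solves \eqref{At}. Thus $A_tg_\xi=e^{zt}g_\xi$.

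We keep one point from each pair $\pm\xi$ and take the real and imaginary parts of $g_\xi$. These functions are linearly independent, because their densities are $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $t$ as in Lemma \ref{L61}, and choose $r>1$ such that $A_t$ has no spectrum in $1<|z|\le r$. By Lemmas \ref{L61} and \ref{L62}, the spectral subspace for $|z|>r$ has a finite dimension $N\ge cL^d$. Let $\mathcal W\subset X$ be the manifold given by Lemma \ref{L27} for $\Psi=\Phi_t$.

Each point of $\mathcal W$ is the value at time $0$ of a solution $f$ which is defined and bounded in $X$ on $(-\infty,0]$. Its field is bounded. We apply the lower bound in \eqref{barrier} from an initial time which tends to $-\infty$, and find that $f\ge0$. By Theorem \ref{T34}, $f$ extends to a complete nonnegative solution which is bounded in $X$. Remark \ref{R42} now gives $\mathcal W\subset\cA$.

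The inclusion $X\subset H$ is continuous and injective. So a $C^1$ chart of $\mathcal W$ at $f_*$ is a bi-Lipschitz map from a small ball of $\R^N$ into $H$. Therefore $\dim_H\cA\ge N\ge cL^d$.
\end{proof}

\end{document}
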